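\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\phi}{\varphi}
\newcommand{\defin}[1]{\textbf{\emph{#1}}}
\newcommand{\Eloise}{\'Elo\"ise\xspace}
\newcommand{\Abelard}{Ab\'elard\xspace}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\game}{\mathbb{G}}
\newcommand{\gameH}{\widehat{\mathbb{G}}}
\newcommand{\VE}{V_{\mathrm{E}}}
\newcommand{\VA}{V_{\mathrm{A}}}
\newcommand{\VN}{V_{\mathrm{N}}}
\newcommand{\DE}{\Delta_{\mathrm{E}}}
\newcommand{\DA}{\Delta_{\mathrm{A}}}
\newcommand{\sE}{\phi_{\mathrm{E}}}
\newcommand{\sA}{\phi_{\mathrm{A}}}
\newcommand{\sEH}{\widehat{\phi}_{\mathrm{E}}}
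\newcommand{\sAH}{\widehat{\phi}_{\mathrm{A}}}
\newcommand{\Out}{\mathrm{Outcomes}}
\newcommand{\CL}{\mathrm{CardLeak}}
\newcommand{\LV}{\mathrm{LeakVal}}

\title{Can Losing Plays Be Counted Without Determinacy?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Carayol and Serre proved that, in a game with Nature, \Eloise can keep the set of losing plays countable if and only if she wins an explicit two-player game. Their proof rests on Borel determinacy and, under imperfect information, also on positional strategies in Rabin games. We give a short, self-contained proof that uses neither. One elementary statement about paths in a graph settles both settings, and extends the imperfect-information result from parity conditions to all observable Borel conditions.
\end{abstract}

\section{Introduction}

When a program is verified, the choices it does not control are of two kinds. Some are made by an opponent, and the program must withstand all of them. Others are accidents, and a negligible set of unlucky executions may be tolerated. \emph{Games with Nature} model this with three players moving a token on a graph: \Eloise for the program, \Abelard for the opponent and Nature for the accidents. Once \Eloise and \Abelard have chosen strategies, the moves of Nature leave a tree of possible plays, and one asks whether those that \Eloise loses are negligible.

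Carayol and Serre~\cite{CS20} proposed to read ``negligible'' as ``countable''. Call a strategy of \Eloise \emph{good} if it loses only countably many plays against each strategy of \Abelard. Their main theorem removes Nature from the problem. From a game $\game$ they build a two-player game $\gameH$ in which, whenever Nature should move, \Eloise names a successor to be avoided and \Abelard moves in Nature's place. They show that \Eloise has a good strategy in $\game$ exactly when she wins $\gameH$, with transfers of strategies that preserve memory, in two settings:
\begin{enumerate}
\item perfect information and any Borel winning condition~\cite[Section~4.1]{CS20};
\item imperfect information for \Eloise and a parity condition~\cite[Section~6.3]{CS20}.
\end{enumerate}
The hard direction goes from a good strategy to a win in $\gameH$. In the first setting it is obtained by contraposition from Martin's Borel determinacy theorem~\cite{Martin75}, a deep result that cannot be proved in Zermelo set theory~\cite{Friedman71}. In the second, $\gameH$ need not be determined. The proof then builds an auxiliary perfect-information game, applies the first theorem to it, and appeals to Klarlund's theorem on positional strategies in Rabin games~\cite{Klarlund94}. We know of no other proof of these two theorems.

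In this work we prove both directly. The point is that a good strategy need not be changed, only annotated with the successors to be avoided. Once the strategy is fixed, finding the annotation is a question about paths in a graph, and Proposition~\ref{prop:key} answers it in about a page. This proposition replaces Martin's theorem, Klarlund's theorem and the passage from one setting to the other. The proof uses no transfinite construction and no outside result.

Several ingredients are borrowed. The game $\gameH$, the easy half of Proposition~\ref{prop:key} and the transfers of strategies are streamlined from~\cite{CS20} (see also~\cite{CHS15} for tree automata). So is the graph used in Section~\ref{sec:imperfect}, which comes from a proof whose simplification is credited there to Colcombet. The splitting argument in the hard half follows the classical proof of the perfect set theorem for analytic sets (see~\cite{Kechris}). On a tree it amounts to an instance of the open graph dichotomy of Feng and Todor\v{c}evi\'c~\cite{Feng93}, of which~\cite{CMS18} gives a short proof. Turning a countable cover into a strategy by following the first piece still available is the usual argument for Davis's perfect set game~\cite{Davis64}, and it also appears in~\cite{CMS18}. Our contribution is to substitute these arguments for determinacy, and to make them work on graphs that are not trees, as imperfect information requires. Memory in games on similar graphs, with a Borel condition on branches, was recently studied in~\cite{BCMP26}; we do not use those results.

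One convention matters. We let the memory of a strategy read the edges of the play, whereas in~\cite{CS20} it reads the vertices. Everything we prove holds under both conventions, with one exception: the finite-memory transfer for \Abelard on infinite arenas, which is false under the second (Remark~\ref{rk:memory}).

Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:defs} recalls games with Nature. Section~\ref{sec:perfect} proves the main theorem, Section~\ref{sec:imperfect} treats imperfect information, and Section~\ref{sec:conclusion} concludes.

\section{Preliminaries}\label{sec:prelim}

\subsection{Words and Borel Sets}

Let $O$ be a countable alphabet. We write $O^*$ and $O^\omega$ for the sets of finite and infinite words over $O$, and $\varepsilon$ for the empty word. The topology of $O^\omega$ is generated by the \defin{cones} $uO^\omega$ with $u\in O^*$.

A set $K\subseteq O^\omega$ is \defin{analytic} if it is the projection of a closed set $F\subseteq O^\omega\times\Nat^\omega$. When $(y,w)\in F$ we call $w$ a \defin{witness} for $y$. We need the following textbook fact~\cite{Kechris}, and include its proof.

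\begin{lemma}\label{lem:analytic}
Every Borel subset of $O^\omega$ is analytic.
\end{lemma}

\begin{proof}
Closed sets are analytic. Let $K_n$ be the projection of a closed set $F_n$, for $n\in\Nat$. Then $\bigcup_nK_n$ is the projection of the closed set $\{(y,nw)\mid n\in\Nat,\ (y,w)\in F_n\}$. Splitting each $w$ in a fixed way into disjoint infinite subsequences $w^0,w^1,\dots$, we see that $\bigcap_nK_n$ is the projection of the closed set $\{(y,w)\mid\forall n\ (y,w^n)\in F_n\}$. Open sets are countable unions of cones, which are closed. Hence the sets that are analytic together with their complement form a $\sigma$-algebra containing the open sets.
\end{proof}

\subsection{Graphs}

Graphs are directed and countable, and every vertex has a successor. In a graph $(V,E)$, the set of successors of $v$ is written $E(v)$. Every vertex is considered reachable from itself.

\section{Perfect-Information Games With Nature: Definitions}\label{sec:defs}

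We follow~\cite{CS20}. A \defin{game} $\game$ consists of a graph $(V,E)$, a partition $V=\VE\uplus\VA\uplus\VN$ among \Eloise, \Abelard and Nature, an initial vertex $v_0$ and a Borel set $\Omega\subseteq V^\omega$. A \defin{play} is an infinite path from $v_0$, and a \defin{partial play} is a non-empty finite prefix of a play. A play is \defin{losing} if it is not in $\Omega$.

A \defin{strategy} for \Eloise maps each partial play ending in $\VE$ to a successor of its last vertex, and likewise for \Abelard. A strategy has \defin{memory} $M$ if it is computed by a machine with set of states $M$, whose state is updated by a function $M\times E\to M$ along the play, and whose move depends only on the current state and vertex. It is \defin{finite-memory} if $M$ is finite, and \defin{positional} if $M$ is a singleton.

Let $\Out(\sE,\sA)$ be the set of plays that respect both $\sE$ and $\sA$. The \defin{cardinality leaking} of $\sE$ and the \defin{leaking value} of $\game$ are
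\[
\CL(\sE)=\sup_{\sA}\,\bigl|\Out(\sE,\sA)\setminus\Omega\bigr|,
\qquad
\LV(\game)=\inf_{\sE}\,\CL(\sE).
\]
Thus $\sE$ is \defin{good} when $\CL(\sE)\leq\aleph_0$. As cardinals are well-ordered, $\LV(\game)\leq\aleph_0$ holds exactly when \Eloise has a good strategy.

\section{Perfect-Information Games With Nature: The Reduction}\label{sec:perfect}

\subsection{Guides and Fans}

We first study the situation that remains once a strategy of \Eloise is fixed. Let $P$ be a graph in which every vertex is reachable from a root $r$, and let $N$ be a set of vertices, to be thought of as Nature's. In this subsection a \defin{path} is infinite and starts at $r$.

Each vertex $p$ carries a word $h(p)\in O^*$, and $h(q)$ extends $h(p)$ by one letter whenever $q$ is a successor of $p$. The \defin{trace} $h(x)\in O^\omega$ of a path $x=x_0x_1\cdots$ is the limit of the words $h(x_i)$. Two paths with a common suffix have the same trace. Fix an analytic set $K\subseteq O^\omega$, the projection of a closed set $F$, and call a path \defin{losing} if its trace is in $K$. For perfect information, $P$ will be a tree of partial plays and $h$ the identity.

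A \defin{guide} is a map $\xi$ that chooses a successor of each vertex in $N$. A path $x$ \defin{deviates} from $\xi$ at position $i$ if $x_i\in N$ and $x_{i+1}\neq\xi(x_i)$. The guide \defin{catches} $x$ if $x$ deviates only finitely often. Two distinct paths \defin{part} at the last vertex of their longest common prefix. A \defin{fan} is a set of paths any two of which part at a vertex of $N$.

\begin{proposition}\label{prop:key}
If some guide catches all losing paths, then every fan of losing paths is countable. Otherwise there is a fan of $2^{\aleph_0}$ losing paths.
\end{proposition}

\begin{proof}
Suppose that $\xi$ catches all paths of a fan. Assign to each of them a prefix $x_0\cdots x_n$ such that it does not deviate at any position $i\geq n$. Two paths with the same assigned prefix would part at a vertex of $N$ where both follow $\xi$, which is absurd. As there are countably many finite prefixes, the fan is countable.

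For the second assertion, call a set $C$ of vertices a \defin{corridor} if
\begin{itemize}
\item[(a)] a path that leaves $C$ never returns to it, and
\item[(b)] each vertex of $C\cap N$ has at most one successor in $C$.
\end{itemize}
A set of paths is \defin{small} if there are corridors $C_0,C_1,\dots$ such that each of its paths eventually stays in one of them. Subsets and countable unions of small sets are small.

\medskip\noindent\emph{Step 1: some guide catches all paths of a given small set.}
For $p\in N$, take the least $n$ with $p\in C_n$ and let $\xi(p)$ be the successor of $p$ in $C_n$. If there is no such $n$ or no such successor, choose $\xi(p)$ arbitrarily. Let $x$ be a path of the set, and let $C_n$ be the first corridor in the list in which $x$ eventually stays. By~(a), $x$ visits $C_0,\dots,C_{n-1}$ only finitely often. So for all large $i$, the first corridor containing $x_i$ is $C_n$, and $x_{i+1}\in C_n$. By~(b), $x$ does not deviate at these positions.

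\medskip
For a vertex $p$ and a word $s\in\Nat^*$, let $L(p,s)$ be the set of paths through $p$ whose trace has a witness beginning with $s$. Call the pair $(p,s)$ \defin{big} if $L(p,s)$ is not small.

\medskip\noindent\emph{Step 2: if $(p,s)$ is big, then some $q\in N$ reachable from $p$ has distinct successors $q_0,q_1$ such that $(q_0,sk_0)$ and $(q_1,sk_1)$ are big for some $k_0,k_1\in\Nat$.}
Let $C$ be the set of vertices $q$ reachable from $p$ such that $(q,s)$ is big. If $q'$ is reachable from $q$, then every path in $L(q',s)$ can be redirected through $q$, so it shares a suffix with a path in $L(q,s)$. Hence $(q,s)$ is big whenever $(q',s)$ is, and therefore $C$ satisfies~(a).

A path in $L(p,s)$ either stays in $C$ from $p$ onwards, or belongs to one of the countably many sets $L(q,s)$ that are small. If $C$ were a corridor, $L(p,s)$ would thus be small. So~(b) fails: some $q\in C\cap N$ has distinct successors $q_0,q_1\in C$. Finally $L(q_j,s)=\bigcup_kL(q_j,sk)$, so one of the pairs $(q_j,sk)$ is big.

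\medskip\noindent\emph{Step 3: iteration.}
Assume that no guide catches all losing paths. By Step~1, $(r,\varepsilon)$ is big. For each $a\in\{0,1\}^*$ we define a finite path $u_a$ from $r$ to a vertex $p_a$, and a word $s_a$, with $(p_a,s_a)$ big. Start with $u_\varepsilon=r$ and $s_\varepsilon=\varepsilon$. Given $a$, apply Step~2 to $(p_a,s_a)$ and extend $u_a$ to a finite path $u$ ending in $q$. Then put $u_{aj}=uq_j$ and $s_{aj}=s_ak_j$ for $j=0,1$.

For $\alpha\in\{0,1\}^\omega$, let $x_\alpha$ and $w_\alpha$ be the limits of $u_a$ and $s_a$ over the prefixes $a$ of $\alpha$. By construction the paths $x_\alpha$ are distinct and form a fan. Since $L(p_a,s_a)$ is non-empty, $F$ contains a pair whose components begin with $h(p_a)$ and $s_a$. Along the prefixes of $\alpha$ these pairs converge to $(h(x_\alpha),w_\alpha)$. As $F$ is closed it contains this limit, so $x_\alpha$ is losing.
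\end{proof}

\subsection{A Game for the Countable Leaking Value}

Fix a game $\game$. The two-player game $\gameH$ of~\cite{CS20} is played as $\game$, except at vertices $v\in\VN$. There \Eloise \defin{announces} some $w\in E(v)$, by moving to a new vertex $(v,w)$, and \Abelard \defin{answers} by moving to any $w'\in E(v)$. He \defin{obeys} if $w'\neq w$. Erasing the new vertices from a play or partial play of $\gameH$ gives its \defin{projection} in $\game$. \Eloise wins a play if its projection is in $\Omega$ or if \Abelard obeys only finitely often. Otherwise \Abelard wins it. A strategy is \defin{winning} if its owner wins every play that respects it.

We can now prove the main theorem of~\cite{CS20}.

\begin{theorem}\label{thm:perfect}
Let $\game$ be a game with a Borel winning condition.
\begin{enumerate}
\item $\LV(\game)\leq\aleph_0$ if and only if \Eloise has a winning strategy in $\gameH$.
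\item A winning strategy $\sEH$ of \Eloise in $\gameH$ yields a strategy $\sE$ in $\game$ with $\CL(\sE)\leq\aleph_0$.
\item A winning strategy $\sAH$ of \Abelard in $\gameH$ yields a strategy $\sA$ in $\game$ such that, for every strategy $\sE$ of \Eloise, $|\Out(\sE,\sA)\setminus\Omega|=2^{\aleph_0}$.
\end{enumerate}
In (2) and (3) the new strategy has the same memory as the given one. In particular, positional and finite-memory strategies yield strategies of the same kind.
\end{theorem}

\begin{proof}
\emph{Items (1) and (2).}
Given a strategy $\sE$, let $P$ be the tree of partial plays that respect it, and let $N$ consist of those ending in $\VN$. Let $h$ be the identity and $K=V^\omega\setminus\Omega$, which is analytic by Lemma~\ref{lem:analytic}. The paths of $P$ are the plays that respect $\sE$. Each set $\Out(\sE,\sA)$ is a fan. Conversely, each fan is contained in such a set: its members that share a prefix ending in $\VA$ also share the next vertex, and we let $\sA$ play that vertex. So Proposition~\ref{prop:key} gives:
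\begin{equation}\tag{$*$}\label{eq:star}
\text{$\sE$ is good if and only if some guide catches all losing paths of $P$.}
\end{equation}

Let $\sE$ be good, and let $\xi$ be such a guide. In $\gameH$, \Eloise moves according to $\sE$ and announces according to $\xi$, both applied to the projection of the current partial play. \Abelard obeys exactly when the projection deviates from $\xi$, so she wins.

Conversely, let $\sEH$ be winning. \emph{Lift} each partial play $\pi$ of $\game$ to a partial play $\widehat\pi$ of $\gameH$ by inserting, in each move out of $\VN$, the announcement that $\sEH$ prescribes at that point. The move of $\sEH$ after $\widehat\pi$ defines a strategy $\sE$ when $\pi$ ends in $\VE$, and a guide $\xi$ when $\pi$ ends in $\VN$. A losing play that respects $\sE$ lifts to a play that respects $\sEH$. \Abelard obeys only finitely often in the latter, so $\xi$ catches the former. By~\eqref{eq:star}, $\sE$ is good.

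\medskip\noindent\emph{Item (3).}
After a partial play of $\gameH$ ending in $v\in\VN$, consider the map that sends each announcement to the answer of $\sAH$. If it is constant with value $w$, \emph{select} the single announcement $w$. Otherwise select two announcements with different answers, by a fixed rule depending only on this map. Lift partial plays as before, but now insert in a move from $v\in\VN$ to $v'$ the selected announcement whose answer is $v'$ (or the first selected one, if none has this answer). Put $\sA(\pi)=\sAH(\widehat\pi)$ for $\pi$ ending in $\VA$.

Fix $\sE$. Consider the tree of partial plays of $\gameH$ in which \Abelard respects $\sAH$, while \Eloise follows $\sE$ on the projection and makes only selected announcements. It has no leaf. \Abelard obeys infinitely often on each branch, and he can obey only where two announcements were selected. So each branch meets infinitely many nodes with two children, and there are $2^{\aleph_0}$ branches. Since selected announcements have distinct answers, each branch is the lift of its projection. These projections are therefore distinct and belong to $\Out(\sE,\sA)$, and they are losing because $\sAH$ is winning. There are at most $2^{\aleph_0}$ plays in all, so (3) follows.

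\medskip\noindent\emph{Memory.}
In both constructions, run the machine of the given strategy on the lift. On an edge $(v,v')$ with $v\in\VN$ it performs the two updates along $v\to(v,w)\to v'$, and the inserted announcement $w$ is determined by the current state, $v$ and $v'$. No additional state is needed.
\end{proof}

\begin{remark}\label{rk:memory}
In~\cite{CS20} the update function reads only the vertex being entered. This changes nothing for positional strategies. Nor does it change the notion of finite memory on finite arenas, where the previous vertex can be stored. Item~(2) also holds in that format on all arenas: the announcement does not depend on $v'$, so the update at $(v,w)$ can be made on entering $v$.

The finite-memory clause of~(3), however, fails in that format on some infinite arenas. Consider a game played in rounds. \Eloise chooses a vertex $n_{ij}$ with $i<j$ in $\Nat$, Nature moves to $a_i$ or $a_j$, and \Abelard reports whether Nature took the smaller or the larger index, by moving to one of two fixed vertices. \Eloise loses if all reports are correct. \Abelard wins $\gameH$ with two states: on entering $(n_{ij},w)$ he records the correct report for the successor other than $w$, and then moves to that successor.

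Now take any finite vertex-reading machine for him in $\game$, in any state at the start of a round. By Ramsey's theorem there are $i<j<k$ such that entering $n_{ij}$ and entering $n_{jk}$ lead to the same state. His report at $a_j$ is then wrong in one of the two cases. By choosing that case in every round, \Eloise loses at most one play.
\end{remark}

\begin{remark}
The proof of Theorem~\ref{thm:perfect} only uses that the complement of $\Omega$ is analytic. Carayol and Serre also note that, when \Eloise has no good strategy, one strategy of \Abelard defeats all of hers. This determinacy statement follows for Borel conditions by combining (1) and (3) with Martin's theorem, as in~\cite{CS20}.
\end{remark}

\section{Imperfect-Information Games With Nature}\label{sec:imperfect}

\subsection{Definitions}

In the model of~\cite[Section~6]{CS20}, the countable set $V=\VE\uplus\VA$ carries an equivalence relation $\sim$ that never relates vertices of different players. At $v\in\VE$, \Eloise chooses an action $\gamma$ from an arbitrary set $\Gamma$, and Nature picks the next vertex in a non-empty set $\DE(v,\gamma)$. At $v\in\VA$, \Abelard picks it in a non-empty set $\DA(v)$. Plays start at $v_0$ and record both vertices and actions.

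Let $O$ be the set of equivalence classes, and write $[v]$ for the class of $v$. The \defin{observation} of a play or partial play is the sequence of the classes of its vertices. A strategy of \Eloise chooses an action as a function of the observation, while \Abelard sees the whole partial play. An \defin{observable Borel condition} is given by a Borel set $W\subseteq O^\omega$, and a play is losing if its observation is not in $W$. The parity conditions of~\cite{CS20}, whose colours are constant on each class, are a special case. Good strategies and the leaking value are defined as before.

\subsection{The Reduction}

In the two-player game $\gameH$, \Eloise plays pairs $(\gamma,\theta)$, where $\theta$ assigns to each $v\in\VE$ an element of $\DE(v,\gamma)$. From the current vertex $v$, \Abelard then picks $v'\in\DE(v,\gamma)$, and he obeys if $v'\neq\theta(v)$. \Eloise wins if the observation is in $W$ or if \Abelard obeys only finitely often. Her choices still depend only on the observation $o$. So a strategy of hers has two components: a strategy $\sE$ in $\game$, and a family of maps $\theta_o$.

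For parity conditions, the second sentence of the next theorem is the result of~\cite[Section~6.3]{CS20}.

\begin{theorem}\label{thm:imperfect}
In an imperfect-information game $\game$ with an observable Borel condition, a strategy $\sE$ is good if and only if it is the first component of a winning strategy of \Eloise in $\gameH$. In particular, $\LV(\game)\leq\aleph_0$ if and only if \Eloise wins $\gameH$, and a positional or finite-memory winning strategy yields a good strategy of the same kind.
\end{theorem}

\begin{proof}
Let the vertices of $P$ be the pairs $(o,v)$ formed by the observation and the last vertex of a partial play that respects $\sE$, with root $([v_0],v_0)$. The successors of $(o,v)$ are the pairs $(o[v'],v')$, where $v'$ ranges over $\DE(v,\sE(o))$ if $v\in\VE$ and over $\DA(v)$ otherwise. Let $N$ consist of the pairs with $v\in\VE$, and put $h(o,v)=o$ and $K=O^\omega\setminus W$.

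Observations determine the actions of \Eloise. So the paths of $P$ correspond bijectively to the plays that respect $\sE$, and traces are observations. As in Theorem~\ref{thm:perfect}, fans are exactly the subsets of the sets $\Out(\sE,\sA)$, so~\eqref{eq:star} holds by Proposition~\ref{prop:key}.

Guides correspond to second components through $\xi(o,v)=(o[\theta_o(v)],\theta_o(v))$. The values $\theta_o(v)$ with $(o,v)$ outside $P$ are never used and may be chosen arbitrarily. \Abelard obeys exactly when the path deviates from $\xi$. Hence $(\sE,(\theta_o)_o)$ is winning if and only if $\xi$ catches all losing paths, and~\eqref{eq:star} gives the equivalence. Dropping the second component requires no memory.
\end{proof}

\begin{remark}
Observability cannot be dropped. Take three vertices $a,b,c$ of \Eloise with $a\sim b$, and a single action leading from $c$ to $a$ or $b$, and from these back to $c$. Declare a play from $c$ losing if it visits $a$ or $b$ only finitely often. There are countably many such plays. In $\gameH$, however, the values $\theta_o(c)$ chosen by \Eloise form a sequence fixed in advance. Some letter occurs in it infinitely often, and \Abelard wins by always moving to the other one.
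\end{remark}

\section{Conclusion and Perspectives}\label{sec:conclusion}

Both reductions for the countable leaking value express the same fact: a strategy is good exactly when it can be equipped with a guide that catches its losing plays. The table compares the two approaches.

\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{lll}
\toprule
 & Proof in~\cite{CS20} & This proof\\
\midrule
\emph{Perfect information} & Borel conditions & Borel conditions\\
 & Martin's theorem & Proposition~\ref{prop:key}\\
\midrule
\emph{Imperfect information} & Observable parity conditions & Observable Borel conditions\\
 & First theorem and Klarlund's theorem & Proposition~\ref{prop:key}\\
\bottomrule
\end{tabular}
\end{center}

We have not revisited the other reductions of~\cite{CS20}, which concern a fixed finite leaking value and the topological semantics. It would be interesting to know what remains of Theorem~\ref{thm:imperfect} when \Abelard is also imperfectly informed, since he may then be unable to follow a given fan.

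\end{document}
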